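\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\etat}{\eta^{(-3)}}
\newcommand{\Ann}{\mathcal{A}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[$t$-string functions and a difference equation]{The $t$-string
functions of $A_1^{(1)}$ and a difference equation for Hecke's
indefinite series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharma and Viswanath expressed each $t$-string function of $A_1^{(1)}$
as the constant term of a product of three factors: a deformed Hecke
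indefinite modular form, a deformation of $\eta^{-3}$, and the Poisson
kernel. We give a short proof of their theorem. The deformed Hecke form
satisfies a first order $q$-difference equation whose right side is the
Weyl--Kac numerator. As a result, their product differs from the
generating function of Lusztig's $t$-analogs by an expression
$f(z/q)-f(z)$, which has no constant term.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\mathfrak g$ be the affine Kac--Moody algebra $A_1^{(1)}$, with
simple roots $\alpha_0,\alpha_1$, null root $\delta=\alpha_0+\alpha_1$,
positive roots $\Delta_+$ and Weyl vector $\rho$. Write $Q$ for the root
lattice, $Q_+$ for the set of non-negative integer combinations of the
simple roots, and $\epsilon$ for the sign character of the Weyl group
$W$. The invariant form is normalized by $(\alpha_i|\alpha_i)=2$, and
$|\gamma|^2$ means $(\gamma|\gamma)$. Throughout, $\Lambda$ is a dominant
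integral weight of level $m=(\Lambda|\delta)\geq1$, and $\lambda$ is a
dominant weight of the irreducible module $L(\Lambda)$ which is
\emph{maximal}, meaning that $\lambda+\delta$ is not a weight.

The $t$-Kostant partition function $K$ and Lusztig's $t$-analog of weight
multiplicity are given by
\begin{gather*}
\prod_{\beta\in\Delta_+}\frac1{1-t\,e(-\beta)}
   =\sum_{\beta\in Q_+}K(\beta,t)\,e(-\beta),\\
m^\Lambda_\mu(t)=\sum_{w\in W}\epsilon(w)\,
   K\bigl(w(\Lambda+\rho)-\mu-\rho,\;t\bigr),
\end{gather*}
where $K$ is zero outside $Q_+$. See \cite{V1,Slofstra} for the meaning
of these polynomials in the affine setting. For $\tau$ in the upper half
plane $\uhp$, put $q^r=e^{2\pi i r\tau}$. The \emph{$t$-string function}
is
\[
c^\Lambda_\lambda(t,\tau)=q^{s}\sum_{k\geq0}
   m^\Lambda_{\lambda-k\delta}(t)\,q^k,\qquad
s=\frac{|\Lambda+\rho|^2}{2(m+2)}-\frac{|\lambda|^2}{2m}
   -\frac{|\rho|^2}{4}.
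\]
At $t=1$ it is the ordinary string function, which was computed in
\cite{KP}.

\begin{theorem}[Kac--Peterson]\label{kp}
We have $c^\Lambda_\lambda(1,\tau)=\theta_L(\tau)\,\eta(\tau)^{-3}$,
where $\eta$ is Dedekind's function and $\theta_L$ is the Hecke
indefinite modular form \eqref{hecke}.
\end{theorem}

Sharma and Viswanath \cite{SV} extended this formula to the $t$-string
functions. The purpose of this paper is to give a simpler proof of their
theorem.

\subsection{}
The statement needs some notation from \cite{KP,SV}. Give $\R^2$ the
quadratic form
\[
N(x,y)=2(m+2)x^2-2my^2 .
\]
The lattice $M=\Z^2$ has dual
$M^*=\frac1{2(m+2)}\Z\oplus\frac1{2m}\Z$. Let $SO_0(N)$ be the identity
component of the orthogonal group of $N$, let $G$ be the stabilizer of
$M$ in $SO_0(N)$, and let $G_0$ be the kernel of the action of $G$ on
$M^*/M$. On the set $U^+=\{v:N(v)>0\}$, let $\sign(x,y)$ be the sign of
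$x$. Put
\[
x_0=\frac{(\Lambda+\rho|\alpha_1)}{2(m+2)},\quad
y_0=\frac{(\lambda|\alpha_1)}{2m},\quad
(A,B)=\begin{cases}(x_0,y_0)&\text{if }x_0\geq y_0,\\
(\half-x_0,\half-y_0)&\text{otherwise.}\end{cases}
\]
Dominance gives $0<x_0<\half$ and $0\leq y_0\leq\half$, so that
$0\leq B\leq A<\half$. The modular form attached by Hecke \cite{Hecke} to
the coset $L=(A,B)+M\subset M^*$ is
\begin{equation}\label{hecke}
\theta_L(\tau)=\sum_{v\in(L\cap U^+)/G_0}\sign(v)\,q^{N(v)/2}.
\end{equation}

\subsection{}
Let $\zeta(x,y)=(-x,y)$ and $\Gt=\langle\zeta\rangle\ltimes G$. The
$\Gt$-orbit of a point $v\in U^+$ meets the set
\[
\Ft=\{(x,y):x>0,\ 0\leq y\leq x\}\cup\{(x,y):0>y>x\}
\]
in exactly one point $v^\dag=(x^\dag,y^\dag)$ (lemma \ref{groups}). With
\[
p(x,y)=(m+2)x-my-\half,
\]
the three functions introduced in \cite{SV} are
\begin{align}
\Theta_L(\tau,t,z)&=\sum_{v\in(L\cap U^+)/G_0}\sign(v)\,q^{N(v)/2}\,
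    t^{2(y^\dag-B)}\,z^{p(v^\dag)},\label{Theta}\\
\etat(\tau,t,z)&=q^{-1/8}\prod_{n\geq1}
    \frac1{(1-tq^n)(1-tq^nz)(1-tq^nz^{-1})},\notag\\
P(t,z)&=\frac{1-t^2}{(1-tz)(1-tz^{-1})}.\notag
\end{align}
The first two become $\theta_L$ and $\eta^{-3}$ at $t=z=1$, and the third
is the Poisson kernel. We shall see that the exponents of $t$ and $z$ in
\eqref{Theta} are integers and that the series converges.

\begin{theorem}[Sharma--Viswanath]\label{main}
For $\tau\in\uhp$ and complex $t$ with $0<|t|<1$, the coefficient of
$z^0$ in the Laurent expansion of
\[
\Theta_L(\tau,t,z)\,\etat(\tau,t,z)\,P(t,z)
\]
on $|t|<|z|<|t|^{-1}$ equals $c^\Lambda_\lambda(t,\tau)$.
\end{theorem}

\subsection{}
Our proof rests on the difference equation
\begin{equation}\label{intro}
\Theta_L(\tau,t,z)+tqz\,\Theta_L(\tau,t,qz)=\vartheta(z),
\end{equation}
in which $\vartheta$ is the numerator of the Weyl--Kac character formula,
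up to a monomial factor. It holds because $\Theta_L$ is a sum over the
double cone $\Ft$, and the substitution $z\mapsto qz$ slides this cone
along one of its boundary lines. All terms cancel except for a single
row, and that row is the Weyl orbit of $\Lambda+\rho$. Theorem \ref{main}
then follows from the invariance of constant terms under $z\mapsto qz$.

Section \ref{prelim} unpacks the definitions of $c^\Lambda_\lambda$ and
of the groups $G$ and $G_0$. Section \ref{diff} proves \eqref{intro} and
deduces both theorems. We assume only standard facts on the roots and
weights of $\mathfrak g$ from \cite{Kac}.

\subsection{}
The only earlier proof of theorem \ref{main} known to us is that of
\cite{SV}, which is modelled on \cite[\S5]{KP}. It relates $K$ to an
auxiliary partition function $K'$ by a recurrence, and solves the
recurrence in two directions using the extended affine Weyl group. It
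then chooses a direction for each $w\in W$, and matches the support and
signs of the resulting sum over $W\times\Z$ with \eqref{Theta} on four
cosets in turn. The operator in \eqref{intro} is the adjoint of the one
in that recurrence. We only have to apply it once, whereas \cite{SV}
inverts it. So $K'$, the two inversion formulas, and the matching of
supports and signs are not needed.

Several ingredients are borrowed. The splitting \eqref{split} of the
kernel occurs in the proof of \cite[Lemma 1]{SV}, and the formulas
\eqref{orbit} and \eqref{cosets} have counterparts in
\cite[Lemmas 6 and 8]{SV}. Lemma \ref{groups} is known
\cite{KP,SV}. All of these are proved below. Folding a Hecke series onto
a double cone with a periodic coefficient, as in \eqref{cone}, is the
method of Polishchuk \cite{Pol}, and describing the cone by a difference
of two step functions is familiar from Zwegers \cite[Chapter 2]{Zw}.
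Equation \eqref{intro} is of the same kind as the shift formulas for
Hecke-type double sums of Hickerson and Mortenson
\cite[Proposition 6.3]{HM}. For $t=1$ there is also a well-known short
route to the string functions, which starts from an explicit expansion of
the reciprocal of a theta function; see \cite[\S3]{SW}. We need no
explicit formula for the Laurent coefficients of the infinite product.

\section{Preliminary lemmas}\label{prelim}

\subsection{}
Fix $\tau\in\uhp$ and $0<|t|\leq1$, and drop them from the notation. For
$v=(x,y)$ such that $2(y-B)$ and $p(v)$ are integers, put
\[
T_v(z)=q^{N(v)/2}\,t^{2(y-B)}\,z^{p(v)}.
\]
Define
\[
\vartheta(z)=\sum_{x\in A+\Z}T_{(x,B)}(z)-\sum_{x\in-A+\Z}T_{(x,B)}(z),
\qquad E(z)=\frac{\etat(z)}{1-tz^{-1}}.
\]
The function $E$ is meromorphic on $\C^\times$, and holomorphic on the
annulus
\[
\Ann=\{z:|t|<|z|<|tq|^{-1}\}.
\]
The first lemma restates the definition of the $t$-string function.

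\begin{lemma}\label{def}
The numbers $p(\pm A,B)$ are integers, and $c^\Lambda_\lambda(t,\tau)$ is
the constant term of $\vartheta(z)E(z)$ on $\Ann$.
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_1$ if $x_0\geq y_0$, and $\alpha=\alpha_0$ otherwise.
The simple roots are then $\alpha$ and $\delta-\alpha$, and
$(\Lambda+\rho|\alpha)=2(m+2)A$, $(\lambda|\alpha)=2mB$. Complete
$\alpha,\delta$ to a basis of the dual Cartan subalgebra by a vector
$\omega$ with $(\omega|\delta)=1$ and $(\omega|\alpha)=|\omega|^2=0$, and
set
\[
u(x)=\omega+x\alpha-x^2\delta .
\]
The simple reflections send $u(x)$ to $u(-x)$ and $u(1-x)$. Thus
$w\,u(x)=u(wx)$, where the even elements of $W$ act on $\R$ as the maps
$x\mapsto n+x$ and the odd ones as the maps $x\mapsto n-x$, for $n\in\Z$.

Since $|u(x)|^2=0$, a weight $\gamma$ of level $l\neq0$ with
$(\gamma|\alpha)=2lx$ equals $l\,u(x)+\frac{|\gamma|^2}{2l}\delta$.
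Applying this to $\Lambda+\rho$, $\lambda$ and $\rho$, we get
\begin{equation}\label{orbit}
\begin{split}
w(\Lambda+\rho)-\lambda-\rho
 &=(m+2)\,u(wA)-m\,u(B)-2\,u(\tfrac14)+s\delta\\
 &=p(wA,B)\,\alpha+\bigl(s+\tfrac18-\half N(wA,B)\bigr)\delta .
\end{split}
\end{equation}
The left side lies in $Q=\Z\alpha\oplus\Z\delta$, which proves the first
assertion.

For $z\in\Ann$, specialize $e(\alpha)=z$ and $e(-\delta)=q$. The positive
roots are $n\delta$, $n\delta-\alpha$ and $(n-1)\delta+\alpha$ for
$n\geq1$, and each of them satisfies $|t\,e(-\beta)|<1$. Together with
\eqref{orbit}, this gives the absolutely convergent expansions
\begin{align*}
E(z)&=q^{-1/8}\sum_{\beta\in Q_+}K(\beta,t)\,e(-\beta),\\
\vartheta(z)&=q^{s+1/8}\sum_{w\in W}\epsilon(w)\,
    e\bigl(w(\Lambda+\rho)-\lambda-\rho\bigr).
\end{align*}
The terms of their product that are free of $z$ are those with
$\beta=w(\Lambda+\rho)-\lambda-\rho+k\delta$ for some $k\in\Z$. They add
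up to $q^s\sum_{k\in\Z}m^\Lambda_{\lambda-k\delta}(t)\,q^k$.

No term has $k<0$. Otherwise, as
$\Lambda+\rho-w(\Lambda+\rho)\in Q_+$, we would have
$\Lambda-(\lambda+\delta)\in Q_+$. At positive level, every dominant
integral $\mu$ with $\Lambda-\mu\in Q_+$ is a weight of $L(\Lambda)$
\cite[Proposition 12.5(a)]{Kac}, so this contradicts the maximality of
$\lambda$.
\end{proof}

\subsection{}
The second lemma identifies the groups occurring in \eqref{Theta}. Let
\begin{equation}\label{a}
a(x,y)=\zeta(x,y)+\bigl((m+2)x+my\bigr)\,(1,1).
\end{equation}

\begin{lemma}\label{groups}
We have $G=\langle a\rangle$ and $G_0=\langle a^2\rangle$. The map
$(g,v)\mapsto gv$ is a bijection from $\Gt\times\Ft$ to $U^+$.
\end{lemma}

\begin{proof}
The group $SO_0(N)\cong\R$ consists of the hyperbolic rotations
\[
\begin{pmatrix}c&mr\\(m+2)r&c\end{pmatrix},\qquad
r\in\R,\quad c=\sqrt{1+m(m+2)r^2},
\]
whose angle increases with $r$. Integer entries force $2r\in\Z$. The
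value $r=\half$ is excluded, since $4c^2=(m+1)^2+3$ is then not a square.
The value $r=1$ gives $a$, so $a$ generates $G$. The map
$(a-a^{-1})(x,y)=(2my,\,2(m+2)x)$ sends $M^*$ into $M$, so $a^2\in G_0$.
But $a\notin G_0$, since $a$ adds $\half$ to the second coordinate of
$(\frac1{2(m+2)},0)$.

Rotations act by translation on the hyperbolic angles of the rays in the
half $x>0$ of $U^+$, and $a(1,-1)=(1,1)$. Also $\zeta$ exchanges the two
halves, and $\zeta a\zeta=a^{-1}$. Hence the last assertion holds with
the sector $-x<y\leq x$ in place of $\Ft$. Replacing the part $y<0$ of
this sector by its image under $\zeta$ gives $\Ft$.
\end{proof}

\section{The difference equation}\label{diff}

\subsection{}
We write $[S]$ for $1$ if the statement $S$ is true and $0$ if it is
false, and we put $h=(\half,\half)$.

\begin{proposition}\label{prop}
The series $\Theta_L(z)$ defines a holomorphic function on $\C^\times$,
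and
\[
\Theta_L(z)+tqz\,\Theta_L(qz)=\vartheta(z).
\]
\end{proposition}

\begin{proof}
By lemma \ref{groups}, the points $g^{-1}v$ with
$g\in\{1,\zeta,a,a\zeta\}$ and $v\in\Ft$ represent each $G_0$-orbit in
$U^+$ exactly once. Such a point lies in $L$ precisely when $v\in gL$,
and it then contributes $\det(g)\sign(v)\,T_v(z)$ to \eqref{Theta}.

At the points $(\pm A,B)$, the coefficient of $(1,1)$ in \eqref{a} is
$-p(\mp A,B)-\half$, which lies in $\half+\Z$ by lemma \ref{def}. Hence
\begin{equation}\label{cosets}
aL=\zeta L+h,\qquad a\zeta L=L+h .
\end{equation}
As $p(v+h)=p(v)+1$, both $p(v)$ and $2(y-B)$ are integers on each coset
$gL$. In particular these cosets miss the origin. Away from the origin,
the function
\[
\kappa(x,y)=[y\geq0]-[y>x]
\]
equals $\sign$ on $\Ft$ and vanishes elsewhere. Therefore
\begin{equation}\label{cone}
\Theta_L(z)=\sum_v\kappa(v)\,\chi(v)\,T_v(z),
\end{equation}
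where $v$ runs over the union of the cosets and
\[
\chi(v)=[v\in L]-[v\in\zeta L]-[v\in L+h]+[v\in\zeta L+h].
\]
On $\Ft$ we have $|y|\leq|x|$, and so $N(v)\geq2(x^2+y^2)$. Thus
\eqref{cone} converges absolutely and locally uniformly for $z\neq0$.

Now translate by $h$. From $\half N(v+h)=\half N(v)+p(v)+1$, from
$2h\in M$, and from the invariance of $[y>x]$, we get respectively
\begin{gather*}
T_{v+h}(z)=tqz\,T_v(qz),\qquad \chi(v-h)=-\chi(v),\\
\kappa(v)-\kappa(v-h)=[0\leq y<\half].
\end{gather*}
Consequently
\begin{align*}
\Theta_L(z)+tqz\,\Theta_L(qz)
 &=\sum_v\bigl(\kappa(v)-\kappa(v-h)\bigr)\chi(v)\,T_v(z)\\
 &=\sum_{v:\;0\leq y<1/2}\chi(v)\,T_v(z).
\end{align*}
Since $y\in B+\half\Z$ and $0\leq B<\half$, only the row $y=B$ remains.
On that row $\chi(x,B)=[x\in A+\Z]-[x\in-A+\Z]$, so the sum is
$\vartheta(z)$.
\end{proof}

\subsection{}
We now prove theorem \ref{main}, so let $|t|<1$. The product defining $E$
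gives $E(z/q)=\etat(z)/(1-tz)$, while
$P(z)=\frac1{1-tz^{-1}}+\frac{tz}{1-tz}$. Hence
\begin{equation}\label{split}
\etat(z)\,P(z)=E(z)+tz\,E(z/q).
\end{equation}
The function $f(z)=tqz\,\Theta_L(qz)\,E(z)$ is holomorphic on $\Ann$, say
with Laurent series $\sum_n f_nz^n$. Multiplying \eqref{split} by
$\Theta_L(z)$ and using proposition \ref{prop}, we obtain
\[
\Theta_L(z)\,\etat(z)\,P(z)=\vartheta(z)E(z)+f(z/q)-f(z).
\]
For $|t|<|z|<|t|^{-1}$, both $z$ and $z/q$ lie in $\Ann$. On this annulus
\[
f(z/q)-f(z)=\sum_n(q^{-n}-1)f_nz^n
\]
has constant term zero, and $\vartheta E$ has constant term
$c^\Lambda_\lambda(t,\tau)$ by lemma \ref{def}. This proves theorem
\ref{main}. \qed

\subsection{}
Theorem \ref{kp} can be recovered by letting $t\to1^-$, as in \cite{SV}.
It also follows directly from proposition \ref{prop}, by the usual
contour shift for meromorphic Jacobi forms (compare
\cite[Chapter 3]{Zw}). Take $t=1$. Then $E(qz)=-qz\,E(z)$, so
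$H=\Theta_LE$ satisfies $H(z)-H(qz)=\vartheta(z)E(z)$. For
$1<R<|q|^{-1}$, lemma \ref{def} gives
\[
c^\Lambda_\lambda(1,\tau)=\frac1{2\pi i}
 \Bigl(\oint_{|z|=R}-\oint_{|z|=R|q|}\Bigr)
 \frac{\Theta_L(z)\,\etat(z)}{z-1}\,dz .
\]
Between the two circles the integrand is holomorphic except at $z=1$,
where its residue is $\theta_L(\tau)\,\eta(\tau)^{-3}$. \qed

\end{document}
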